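# Deterministic Similarity Estimation and Dynamic Structural Clustering on Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structural clustering (*StrClu*) groups the vertices of a graph by the similarity of their neighbourhoods. Known deterministic algorithms maintain it in $O(n)$ time per edge update. The known polynomially faster algorithms all estimate similarities by random sampling. We show that the $O(n)$ barrier can be broken without randomness.

Our main tool is a deterministic counterpart of the Johnson–Lindenstrauss and MinHash estimators. For every constant $\eta>0$, a finite set $X\subset\mathbb R^d$ can be preprocessed in deterministic polynomial time so that, for *every* later query $q$, *all* inner products $\langle x,q\rangle$ are obtained to within $\eta\|x\|\|q\|$ in $O(|X|+d\log d\,\log(d|X|))$ time. In particular, online matrix–vector multiplication with entrywise error $\eta n$ takes deterministic time $O(n\log^2 n)$ per vector.

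With this estimator, we maintain a $\rho$-approximate structural clustering of a graph with at most $m$ edges, under Jaccard or cosine similarity, in deterministic worst-case time $O(m^{1/2-\gamma})$ per update, for a constant $\gamma>0$. Cluster-group-by queries take $O(|Q|\log n)$ time. Under the OMv conjecture, no exact algorithm achieves these bounds.

**Keywords:** Structural Clustering; Dynamic Graphs; Derandomization; Similarity Estimation

## 1 Introduction

Many graph-mining methods start by measuring, for each edge, how much the neighbourhoods of its endpoints overlap. Sampling estimates this overlap quickly. This paper asks whether it can be estimated quickly and with certainty.

*Structural Clustering.* In StrClu [26], an edge is *similar* if the similarity of its endpoints' neighbourhoods reaches a threshold $\epsilon$. A vertex with at least $\mu$ similar edges is a *core* vertex. Core vertices joined by similar edges share a cluster, and their other similar neighbours are attached to that cluster.

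*The Dynamic Scenario.* Under edge insertions and deletions, the exact algorithms spend $O(n)$ time or more per update [8, 25]. Ruan, Gan, Wu and Wirth [23] reduced this to polylogarithmic time by making three concessions. Edges whose similarity is close to $\epsilon$ may get either label, the time bound is amortized, and the output is correct only with high probability. We ask which concessions are needed to get polynomially below $O(n)$. The answer is that the first one suffices.

*The Challenges.* One wrong label can merge two clusters, so accuracy on most edges is not enough. A vertex may also acquire a new neighbourhood, which must then be compared at once with many stored ones. Derandomized dimension reduction [14] does not help, because it covers only vectors known in advance.

In fact, no short linear sketch can work, even one chosen after seeing the stored vectors. Suppose these are $e_1,\dots,e_d$ and the sketch has rank at most $d/2$. The orthogonal projector $\Pi$ onto its kernel has trace at least $d/2$, so $\Pi_{ii}\ge 1/2$ for some $i$. The unit vector $q=\Pi e_i/\|\Pi e_i\|$ has the same sketch as $-q$, yet $\langle e_i,q\rangle\ge 1/\sqrt2$.

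*Our Solutions.* We use a nonlinear sketch. The query is replaced by a linear combination of $O(1)$ *stored* vectors that has nearly the same inner product with every stored vector. Such a combination exists by a standard greedy argument, but that argument reads all the stored vectors. We find one in time nearly linear in the length of the query alone.

*Our Contributions.*

- We give a deterministic inner-product estimator that is correct for all queries (Theorem 4.1). It has polynomial preprocessing time. Its query time is linear in the combined size of the query and the answer, up to logarithmic factors.
- As a consequence, online matrix–vector multiplication with entrywise error $\eta n$ takes deterministic time $O(n\log^2n)$ per vector (Corollary 4.2). To our knowledge, no deterministic bound $O(n^{2-\Omega(1)})$ was known.
- Our algorithm *DetELM* maintains a valid $\rho$-approximate edge labelling in deterministic worst-case time $O(m^{1/2-\gamma})$ per update (Theorem 6.1). Taking $m=n^2$ gives $O(n^{1-2\gamma})$.
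- Our algorithm *DetStrClu* has the same update time and answers cluster-group-by queries in $O(|Q|\log n)$ time (Theorem 7.1). Under the OMv conjecture, approximation is necessary for this (Proposition 3.2).
- The estimator extends to $(1\pm\eta)$-approximations of all Euclidean distances from a query (Theorem 8.1).

These results are theoretical. The constant $\gamma$ is small and depends on $\rho\epsilon$, and the space is slightly superlinear. We do not match the polylogarithmic update time of the randomized algorithms.

**Paper Organization.** Section 2 gives definitions and earlier work, and Section 3 states the problems. Section 4 builds the estimator. Sections 5 and 6 use it to maintain intersection sizes and edge labels. Section 7 adds cluster-group-by queries, Section 8 treats Euclidean distances, and Section 9 concludes.

## 2 Preliminaries

### 2.1 Structural Clustering Setup

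Let $G=\langle V,E\rangle$ be an undirected graph on $n$ vertices. The set $N[u]$ consists of $u$ and its neighbours. Write $n_u=|N[u]|$ and $I(u,v)=|N[u]\cap N[v]|$. The similarity of an edge $(u,v)$ is

$$\sigma(u,v)=\frac{I(u,v)}{n_u+n_v-I(u,v)}\ \ \text{(Jaccard)}\qquad\text{or}\qquad \sigma(u,v)=\frac{I(u,v)}{\sqrt{n_un_v}}\ \ \text{(cosine)}.$$

An *edge labelling* marks each edge as similar or dissimilar. For a constant integer $\mu\ge1$, a vertex is *core* if it has at least $\mu$ similar edges. The graph $G_{core}$ consists of the core vertices and the similar edges between them. A *cluster* is a connected component of $G_{core}$ together with all similar neighbours of its vertices. The *exact* labelling for a threshold $\epsilon\in(0,1]$ marks an edge similar if and only if $\sigma\ge\epsilon$.

### 2.2 Related Work

*Dynamic StrClu.* The exact algorithms of Chang et al. [8] and Wen et al. [25] are deterministic, and neither beats $O(n)$ time per update. Ruan et al. [23] obtain $O(\log^2n)$ amortized time on update sequences of polynomial length. Zhang and Wang [27] and Zhao et al. [28] let the query choose $\epsilon$ and $\mu$, and the latter reach $O(\log n)$ expected amortized time. These three approximate algorithms are all Monte Carlo.

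*Similarity estimation.* The standard estimators are random projections [17] and MinHash [7]. Cherapanamjeri and Nelson [10, 12] estimate all distances from an adaptively chosen query in nearly linear time, using randomness in both the preprocessing and the query. Kushilevitz, Ostrovsky and Rabani [20] obtain near neighbour structures that are correct for all queries by repetition, but their construction can fail. Ahle [1] and Wei [24] give Las Vegas near neighbour structures. The survey [6, Section 3] and the recent paper [19] discuss deterministic ones. Karppa et al. [18] find outlying correlations deterministically, and Alman and Vassilevska Williams [3] answer exact inner-product queries for thin matrices. Both need the two sets of vectors in advance.

The closest earlier work is Indyk's deterministic $(3+\eta)$-approximate near neighbour structure for Hamming space [16]. It splits the coordinates into short blocks, each of which preserves the distances *among the stored points*, and it tabulates an answer for every possible query block. We adopt this layout. Its difficulty is that an individual block need not preserve anything about the query. Our new step is to express each query block through the stored vectors. The answers of different blocks then lie in a common space, where they can be added and compressed.

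Several other ingredients are borrowed. The blocks come from signed Hadamard transforms [2, 12] and are fixed by conditional expectations, as in [14, 16]. The tables are filled by matching pursuit [21]; a related search for violated constraints appears in [11]. The compression is a halving scheme in the style of [9]. We separate high and low degrees as in [5]. The fact that a label survives a number of updates proportional to the degree is the *update affordability* of [23].

### 2.3 The $\rho$-Approximate Notion

**Definition 2.1** ([23]). For a constant $\rho\in(0,1)$, a labelling is *valid $\rho$-approximate* if every edge with $\sigma\ge(1+\rho)\epsilon$ is similar and every edge with $\sigma<(1-\rho)\epsilon$ is dissimilar.

Such a labelling has the sandwich guarantee of [23]. Each exact cluster for threshold $(1+\rho)\epsilon$ lies inside one of its clusters, and each of its clusters lies inside an exact cluster for threshold $(1-\rho)\epsilon$.

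### 2.4 Model and Tools

We use a word RAM with logarithmic word size. Vector coordinates are dyadic rationals that fit in $O(1)$ words. Multiplicative constants may depend on $\epsilon,\rho,\mu,\eta,\delta$. Constants hidden inside exponents are absolute.

**Fact 1** ([4]). A family of $O(d^2)$ vectors in $\{\pm1\}^d$, whose coordinates are unbiased and 4-wise independent under the uniform distribution on the family, can be built in deterministic polynomial time.

**Fact 2** ([13]). A spanning forest of a graph on $\nu$ vertices can be maintained deterministically in $\nu^{o(1)}$ worst-case time per edge insertion or deletion.

The *OMv conjecture* [15] concerns a $k\times k$ Boolean matrix $M$ that may be preprocessed in polynomial time. It states that, for every constant $\gamma>0$, no algorithm computes the Boolean products of $M$ with $k$ vectors arriving online in total time $O(k^{3-\gamma})$.

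## 3 Problem Formulation & Rationale

The graph starts with no edges and never has more than $m$ edges, where $m$ is given. Each update inserts or deletes one edge. We consider the two problems posed in [23].

**Definition 3.1.** The *basic problem* is to maintain a valid labelling. The *ultimate problem* is also to answer *cluster-group-by queries*: given $Q\subseteq V$, report the nonempty intersections of $Q$ with the clusters.

We first record why approximation is needed.

**Proposition 3.2.** Assume the OMv conjecture and let $\gamma\in(0,1/2)$. No algorithm with polynomial initialization time solves the exact ultimate problem with amortized update time $O(m^{1/2-\gamma})$ and query time $O(|Q|\,m^{1/2-\gamma})$. This holds for Jaccard similarity with $\epsilon=1/2$ and $\mu=1$.

*Proof.* Let $M$ be $k\times k$, with $k\ge5$. Create vertices $r_1,\dots,r_k$ and a vertex $s$ adjacent to all of them. Add $3k-6$ padding vertices, each adjacent to $s$ and to every $r_i$. For each column $j$, create vertices $c_j,c'_j,c''_j$. Join $r_i$ to $c_j$ if $M_{ij}=1$, and to $c'_j$ otherwise. When a vector $v$ arrives, use at most $2k$ updates so that $s$ is joined to $c_j$ if $v_j=1$, and to $c''_j$ otherwise.

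Now $n_{r_i}=4k-4$, $n_s=5k-5$ and $I(s,r_i)=3k-4+\sum_jM_{ij}v_j$. Hence $(s,r_i)$ is similar exactly when $\sum_jM_{ij}v_j\ge1$. Every other edge has similarity at most $(k+2)/(4k-4)<1/2$. So the query $\{r_1,\dots,r_k\}$ reveals the Boolean product. Since $m=O(k^2)$, the total time for $k$ vectors would be $O(k^{3-2\gamma})$. ∎

*The Rationale in Our Solution.* The hard operation is thus a matrix–vector product, and we need an approximate product that is accurate in every coordinate. Our estimator provides one, but its preprocessing time is a large polynomial. We therefore apply it only to small square tiles of the adjacency matrix. An update rebuilds $O(1)$ tiles. Comparing a neighbourhood with a tile then takes time close to the tile's side length, instead of its area.

## 4 Estimating Similarity without Sampling

**Theorem 4.1.** Let $\eta\in(0,1)$ be a constant, and let $X\subset\mathbb R^d$ be finite, with $d\ge2$. In deterministic time $(d|X|)^{O(\eta^{-4}\log(2/\eta))}$, one can build a structure with the following guarantee. Given any $q\in\mathbb R^d$, it deterministically computes a sketch of $O(1)$ words in $O(d\log d\,\log(d|X|))$ time. For every $x\in X$, the sketch yields in $O(1)$ time a number within $\eta\|x\|\|q\|$ of $\langle x,q\rangle$.

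Taking $X$ to be the rows of a matrix gives the following.

**Corollary 4.2.** After deterministic polynomial-time preprocessing of $A\in[-1,1]^{n\times n}$, one can compute, for any $v\in[-1,1]^n$, a vector $y$ with $\|y-Av\|_\infty\le\eta n$ in deterministic time $O(n\log^2n)$.

The rest of this section proves Theorem 4.1.

*Normalization.* An inner product with the zero vector is reported as $0$. Scale every other vector by a power of two so that its norm lies in $(1/2,1]$. It then suffices to achieve additive error $\eta/4$ for vectors of norm at most $1$.

Enlarge $X$ so that $0\in X$ and $X=-X$, and pad with zero coordinates so that $d$ is a power of two. Store $\langle x,x'\rangle$ for all $x,x'\in X$. Let $\theta$ be the power of two in $(\eta/96,\eta/48]$, and put $T=\theta^{-2}$. We aim for error $12\theta$.

*The Blocks.* On $\mathbb R^k$ we use the normalized inner product $\langle y,y'\rangle_k=\frac1k\sum_\ell y_\ell y'_\ell$, and write $\|\cdot\|_k$ for its norm. Let $H$ be the $d\times d$ Walsh–Hadamard matrix with entries $\pm1$, and let $\circ$ denote the coordinatewise product. Given sign vectors $s_1,\dots,s_k\in\{\pm1\}^d$, define the $b$-th *block* of a vector $x$ by

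$$W_bx=\big((H(s_\ell\circ x))_b\big)_{\ell=1}^k\in\mathbb R^k,\qquad b=1,\dots,d.$$

Since $H^{\top}H$ is $d$ times the identity, every choice of signs satisfies

$$\frac1d\sum_b\langle W_bx,W_bq\rangle_k=\langle x,q\rangle\qquad\text{for all }x,q\in\mathbb R^d.\tag{1}$$

For a real number $\alpha$, let $[\alpha]=\alpha$ if $|\alpha|\le4/\theta$, and $[\alpha]=0$ otherwise. Let $\phi_b(x)$ be the result of applying $[\cdot]$ to each coordinate of $W_bx$. Note that $\phi_b(-x)=-\phi_b(x)$.

**Lemma 4.3.** In deterministic polynomial time one can find $s_1,\dots,s_k$, with $k=\lceil68\,\theta^{-4}\ln(2d|X|^2)\rceil$, such that

$$\big|\langle\phi_b(x),\phi_b(x')\rangle_k-\langle x,x'\rangle\big|\le\theta^2\qquad\text{for all }b\text{ and all }x,x'\in X.\tag{2}$$

*Proof.* Fix $b,x,x'$, and let $s$ be uniform in the family of Fact 1. Put $\alpha=(H(s\circ x))_b$ and $\beta=(H(s\circ x'))_b$. Four-wise independence gives

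$$\mathbb E\,\alpha\beta=\langle x,x'\rangle,\qquad \mathbb E\,\alpha^2,\ \mathbb E\,\beta^2\le1,\qquad \mathbb E\,\alpha^4,\ \mathbb E\,\beta^4\le3.$$

If $[\alpha][\beta]\ne\alpha\beta$, then $[\alpha][\beta]=0$ and $\max(|\alpha|,|\beta|)>4/\theta$. In that case $|\alpha\beta|\le(\alpha^4+\beta^4)\theta^2/16$. Hence

$$\big|\mathbb E\,[\alpha][\beta]-\langle x,x'\rangle\big|\le 6\theta^2/16\le\theta^2/2.\tag{3}$$

Consider the $2d|X|^2$ functions $Z(s)=\pm\big([\alpha][\beta]-\mathbb E\,[\alpha][\beta]\big)$, one for each choice of $b,x,x'$ and sign. Each has $\mathbb EZ=0$, $\mathbb EZ^2\le3$ and $|Z|\le16/\theta^2+1$. With $t=\theta^2/17$ we have $|tZ|\le1$, and therefore $e^{tZ}\le1+tZ+t^2Z^2$. Define

$$\Phi_j=\sum_Z\prod_{\ell\le j}\big(1+tZ(s_\ell)+t^2Z(s_\ell)^2\big).$$

Given $s_1,\dots,s_j$, the average of $\Phi_{j+1}$ over all choices of $s_{j+1}$ is at most $(1+3t^2)\Phi_j$. We try every choice and keep a minimizer. At the end, $\Phi_k\le2d|X|^2e^{3t^2k}$. So every $Z$ satisfies

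$$\frac1k\sum_{\ell\le k}Z(s_\ell)\le\frac{\ln(2d|X|^2)}{tk}+3t\le\frac{\theta^2}4+\frac{\theta^2}4 .$$

Together with (3), this proves (2). ∎

Fix these signs. By (2), $\|\phi_b(x)\|_k^2\le2$ for $x\in X$. The vectors $\phi_b(x)$ and $W_bx-\phi_b(x)$ have disjoint supports. Thus (1) and (2) give, for $x\in X$,

$$\frac1d\sum_b\|W_bx-\phi_b(x)\|_k^2=\|x\|^2-\frac1d\sum_b\|\phi_b(x)\|_k^2\le\theta^2.\tag{4}$$

*The Tables.* Property (2) says nothing about the query. The next lemma connects the two. Whatever a query block contains, it acts on the stored vectors like a short combination of stored vectors in the original space.

**Lemma 4.4.** For every $b$ and every $y\in\mathbb R^k$ with $\|y\|_k\le1$, one can find in polynomial time $x_1,\dots,x_T\in X$ such that

$$\Big|\langle\phi_b(x),y\rangle_k-\Big\langle x,\ \theta\sum_{i=1}^Tx_i\Big\rangle\Big|\le3\theta\qquad\text{for all }x\in X.$$

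*Proof.* Start with the residual $r=y$. While some $x\in X$ has $\langle\phi_b(x),r\rangle_k>2\theta$, record $x$ and subtract $\theta\phi_b(x)$ from $r$. Each step decreases $\|r\|_k^2$ by more than $4\theta^2-2\theta^2$, so there are at most $T$ steps. Pad the record with zero vectors to length $T$.

Because $X=-X$, the stopping condition gives

$$\Big|\langle\phi_b(x),y\rangle_k-\theta\sum_i\langle\phi_b(x),\phi_b(x_i)\rangle_k\Big|\le2\theta\qquad\text{for all }x\in X.$$

By (2), replacing each $\langle\phi_b(x),\phi_b(x_i)\rangle_k$ with $\langle x,x_i\rangle$ adds an error of at most $\theta\cdot T\cdot\theta^2=\theta$. ∎

We store this list for every $b$ and every grid point $y\in\theta\mathbb Z^k$ with $\|y\|_k\le1$. For such a point, $y/\theta$ is an integer vector of $\ell_1$ norm at most $k/\theta$. The number of grid points is therefore at most

$$2^k\binom{k/\theta+k}{k}\le\big(2e(1+1/\theta)\big)^k=(d|X|)^{O(\theta^{-4}\log(1/\theta))}.$$

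This gives the preprocessing bound. The lists for each $b$ are kept in a trie with array-indexed children, so a lookup takes $O(k)$ time.

*The Compression.* Adding the answers of all blocks gives a combination of $O(d)$ stored vectors. We shorten it using only their stored inner products.

**Lemma 4.5.** Given a list of $L$ elements of $X$, where $L\ge2$ is a power of two, one can find in $O(L\log^2L)$ time a sublist of at most $64\theta^{-4}$ elements whose mean is within Euclidean distance $\theta^2$ of the original mean.

*Proof.* First consider a group $v_1,\dots,v_{2g}$, and put $w_i=v_{2i-1}-v_{2i}$. Choose signs $\xi_i$ in order so that $\langle\xi_iw_i,\sum_{j<i}\xi_jw_j\rangle\le0$. Then $\|\sum_i\xi_iw_i\|^2\le4g$. Keep $v_{2i-1}$ if $\xi_i=1$, and keep $v_{2i}$ otherwise. This halves the group in $O(g^2)$ time. Its mean moves by $\frac1{2g}\|\sum_i\xi_iw_i\|\le g^{-1/2}$.

Let $g_0=64\theta^{-4}$, and let $g_1$ be the least power of two that is at least $4\theta^{-4}\log_2^2L$. While the current length $L'$ exceeds $g_0$, cut the list into groups of size $2\min(g_1,L'/2)$ and halve each group.

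One round moves the mean of the list by at most $g_1^{-1/2}+(L'/2)^{-1/2}$. There are at most $\log_2L$ rounds, and their values of $L'/2$ are distinct powers of two, each at least $g_0$. The total movement is at most

$$g_1^{-1/2}\log_2L+4g_0^{-1/2}\le\theta^2/2+\theta^2/2.$$

A round takes $O(L'g_1)$ time, so the total time is $O(Lg_1)$. ∎

*The Query Algorithm.* Let $\|q\|\le1$.

- **Step 1.** Compute all blocks $W_bq$ with $k$ fast Hadamard transforms.
- **Step 2.** For each $b$, let $a_b$ be the least positive integer with $\|W_bq\|_k\le a_b$. Obtain $y_b$ by rounding each coordinate of $W_bq/a_b$ toward zero to a multiple of $\theta$.
- **Step 3.** For each $b$, look up the list $x_{b,1},\dots,x_{b,T}$ stored for $(b,y_b)$, and take $a_b$ copies of it. Concatenate all the copies and pad with zero vectors to length $2dT$.
- **Step 4.** Compress this list by Lemma 4.5. The result, together with the scale factor of $q$, is the sketch. It represents the vector $z$ equal to $2/\theta$ times the mean of the compressed list.

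*Proof of Theorem 4.1.* By (1) and Cauchy–Schwarz,

$$\sum_ba_b\le d+\sum_b\|W_bq\|_k\le2d.\tag{5}$$

So the padding in Step 3 is possible. Also $\|y_b\|_k\le1$, so every lookup succeeds.

Let $\bar z$ be $2/\theta$ times the mean of the list in Step 3. Since $T=\theta^{-2}$, we have $\bar z=\frac1d\sum_ba_b\,\theta\sum_ix_{b,i}$. For any $x\in X$, four bounds hold:

$$\begin{aligned}
\Big|\langle x,q\rangle-\tfrac1d\textstyle\sum_b\langle\phi_b(x),W_bq\rangle_k\Big|&\le\theta,\\
\Big|\tfrac1d\textstyle\sum_b\langle\phi_b(x),W_bq-a_by_b\rangle_k\Big|&\le 3\theta,\\
\Big|\tfrac1d\textstyle\sum_ba_b\langle\phi_b(x),y_b\rangle_k-\langle x,\bar z\rangle\Big|&\le6\theta,\\
|\langle x,\bar z-z\rangle|&\le2\theta.
\end{aligned}$$

The first follows from (1), (4) and Cauchy–Schwarz. The second uses $\|\phi_b(x)\|_k\le\sqrt2$, the bound $\|W_bq-a_by_b\|_k\le a_b\theta$, and (5). The third follows from Lemma 4.4 and (5), and the fourth from Lemma 4.5. Adding them gives $|\langle x,q\rangle-\langle x,z\rangle|\le12\theta\le\eta/4$.

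Step 1 takes $O(kd\log d)$ time, Steps 2 and 3 take $O(kd)$, and Step 4 takes $O(d\log^2d)$. The sketch names $O(1)$ stored vectors, so $\langle x,z\rangle$ is a combination of $O(1)$ stored inner products. ∎

## 5 Maintaining the Intersection Sizes

Fix a constant $\eta\in(0,1/2]$. By Theorem 4.1, there is an exponent $c=O(\eta^{-4}\log(2/\eta))$, with $c\ge2$, for which the following holds. A $K\times K$ binary matrix can be preprocessed in $O(K^c)$ time. Afterwards, the inner products of all its rows with a query vector can be estimated in $O(K\log^2K)$ time. We identify binary vectors with sets.

### 5.1 A Dynamic Binary Matrix

**Lemma 5.1.** Let $K\ge2$ divide $h$, and let $\Delta\ge1$ be an integer. Let $B$ be an $h\times h$ binary matrix, initially zero, whose entries are flipped one at a time. There is a deterministic structure with worst-case time

$$O\Big(K^c+\frac{h^2\log^2K}{K\Delta}\Big)$$

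per flip that, for any two rows $B_u,B_v$, estimates $|B_u\cap B_v|$ in $O(1)$ time with error at most

$$\eta\sqrt{(|B_u|+2\Delta)(|B_v|+2\Delta)}+4\Delta.$$

Its space and initialization time are $O(h^2K^{c-2})$.

*Proof.* Cut $B$ into $(h/K)^2$ tiles of size $K\times K$, and keep an estimator for each tile. A flip rebuilds the estimator of its tile.

Each row $u$ performs consecutive *passes*. A pass visits every tile and queries it with the current segment of row $u$ in that tile's columns. For each row $v$, it adds up the $h/K$ estimates concerning $v$. A pass is spread over $\Delta$ consecutive flips in row $u$, each of which advances it by up to $\lceil(h/K)^2/\Delta\rceil$ tiles.

A finished pass *publishes* its $h$ sums and its start time, taken just before its first flip. Publishing swaps two arrays, and the first estimate for a row in a new pass overwrites the old value. Initially every row publishes zeros with start time $0$. The time and space bounds follow.

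To answer a query $(u,v)$, compare the published start times $t_u$ and $t_v$. Suppose $t_u\ge t_v$, the other case being symmetric. Return the sum for $v$ published by $u$.

Each row has had at most $2\Delta$ flips since its own published start time. Hence *both* rows have had at most $2\Delta$ flips since $t_u$. Let $B'_u$ and $B'_v$ be assembled from the segments of these two rows, each as it stood when the pass of $u$ compared them. They differ from the current rows only in positions flipped since $t_u$, so in at most $2\Delta$ positions each.

Index the segments by $j$. The returned sum differs from $|B'_u\cap B'_v|$ by at most

$$\eta\sum_j\sqrt{|B'_{u,j}|\,|B'_{v,j}|}\le\eta\sqrt{|B'_u|\,|B'_v|}\le\eta\sqrt{(|B_u|+2\Delta)(|B_v|+2\Delta)}.$$

Finally, $|B'_u\cap B'_v|$ differs from $|B_u\cap B_v|$ by at most $4\Delta$. ∎

### 5.2 From the Graph to the Matrix

**Lemma 5.2.** Let $\delta\in(0,1/4]$ be a constant, and put $\gamma=\delta/(5c)$. There is a deterministic structure that processes an edge update in $O(m^{1/2-\gamma})$ worst-case time. In the same time, it estimates $I(u,v)$ to within $8\eta\sqrt{n_un_v}$, for any $u\ne v$. Its space and initialization time are $O(n+m^{1+\delta})$.

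*Proof.* Set

$$K=\max(2,\lceil m^{\delta/c}\rceil),\qquad\Delta=\lceil\sqrt m/K^{1/4}\rceil,\qquad D=\lceil\Delta/\eta\rceil.$$

Let $h$ be the least multiple of $K$ that is at least $2m/\Delta$. Then $h=O(\sqrt m\,K^{1/4})$. All sets below are stored in balanced search trees.

*Rows.* Each vertex $u$ keeps a set $R(u)\subseteq N[u]$ of size exactly $\max(0,n_u-\Delta)$. An update at $u$ can preserve this invariant by adding or removing at most one element of $R(u)$. We have $\sum_u|R(u)|\le2m$. A vertex with $R(u)\ne\varnothing$ has degree at least $\Delta$, so there are at most $h$ such vertices. Each occupies one of $h$ *row slots*.

*Columns.* The *column* of a vertex $w$ is the set of pairs $(u,w)$ with $w\in R(u)$. In a column with $s$ pairs, we mark exactly

$$\min\big(s,\ \max(0,\,2(s-D))\big)$$

pairs as *dense*. Thus none is dense when $s\le D$, and all are dense when $s\ge2D$. When a pair is added or removed, $O(1)$ changes of marks restore this count. At most $2m/D\le h$ columns contain a dense pair. Each of them occupies one of $h$ *column slots*.

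*The Two Parts.* Let $B$ be the $h\times h$ indicator matrix of the dense pairs, maintained by Lemma 5.1. A slot is released only when its row or column of $B$ is zero, so reusing it requires no change to $B$. Each graph update flips $O(1)$ entries of $B$.

We also keep a table $P$ indexed by pairs of distinct row slots. The entry $P(u,v)$ counts the vertices $w\in R(u)\cap R(v)$ for which $(u,w)$ and $(v,w)$ are not both dense. Hence

$$|R(u)\cap R(v)|=P(u,v)+|B_u\cap B_v|.$$

Suppose a column gains or loses a pair. If it has at least $2D$ pairs both before and after, then all its pairs are dense and $P$ is unchanged. Otherwise it has at most $2D$ pairs, of which $O(1)$ are added, removed or re-marked. We then correct $P$ in $O(D)$ time.

*Estimates.* If $\min(n_u,n_v)\le D$, compute $I(u,v)$ exactly in $O(D\log m)$ time. Otherwise both vertices have row slots, and we return $P(u,v)$ plus the estimate of $|B_u\cap B_v|$.

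In the second case, $\Delta\le\eta\min(n_u,n_v)$. Replacing $N[\cdot]$ with $R(\cdot)$ changes the intersection size by at most $2\Delta$. The total error is therefore at most

$$\eta\sqrt{(n_u+2\Delta)(n_v+2\Delta)}+6\Delta\le2\eta\sqrt{n_un_v}+6\eta\sqrt{n_un_v}.$$

*Costs.* We have $K^c=O(m^{\delta})$, and both $D$ and $h^2/(K\Delta)$ are $O(\sqrt m/K^{1/4})$. Each operation thus takes time

$$O\big(m^\delta+m^{1/2-\delta/(4c)}\log^2m\big)=O(m^{1/2-\gamma}).$$

The space and initialization time are $O(n+m+h^2K^{c-2})=O(n+m^{1+\delta})$. ∎

## 6 The DetELM Algorithm

Put $\eta=\rho\epsilon/20$ and $r=\lceil\eta^{-2}\rceil$. To *refresh* an edge $(u,v)$, estimate $I(u,v)$ by Lemma 5.2 and clip the estimate to $[0,\min(n_u,n_v)]$. Substitute it into the similarity formula, and call the result $\tilde\sigma(u,v)$. The edge is labelled similar if and only if $\tilde\sigma(u,v)\ge\epsilon$. For cosine similarity we store and compare squares, so no roots are computed.

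Each vertex keeps its incident edges in a doubly linked queue. An update of $(u,w)$ is processed as follows.

- **Step 1.** Apply the update to the graph and to the structure of Lemma 5.2.
- **Step 2.** For an insertion, refresh $(u,w)$ and append it to the queues of $u$ and $w$. For a deletion, remove it from both queues.
- **Step 3.** Refresh the first $r$ edges in the queue of $u$, or all of them if there are fewer. Move them to the back of that queue.
- **Step 4.** Do the same for $w$.

### 6.1 Theoretical Analysis

**Theorem 6.1.** Fix constants $\epsilon\in(0,1]$, $\rho\in(0,1)$ and $\delta\in(0,1/4]$. Under Jaccard or cosine similarity, DetELM is deterministic and has the following guarantees.

- Each update takes $O(m^{1/2-\gamma})$ worst-case time and changes $O(1)$ labels, where $\gamma=\Omega\big(\delta(\rho\epsilon)^4/\log(2/(\rho\epsilon))\big)$.
- The space and initialization time are $O(n+m^{1+\delta})$.
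- After every update, every edge has $|\tilde\sigma-\sigma|\le\rho\epsilon$. In particular, the labelling is always valid $\rho$-approximate.

*Proof.* An update makes at most $2r+1$ refreshes, so the first two statements follow from Lemma 5.2. For the third, we bound the error at a refresh and the drift after it.

*Error at a refresh.* Clipping does not increase the error in $I(u,v)$. For cosine similarity, the resulting error is at most $8\eta$. For Jaccard similarity, consider the function $I\mapsto I/(n_u+n_v-I)$ on $[0,\min(n_u,n_v)]$. Its derivative is positive and at most

$$\frac{n_u+n_v}{\max(n_u,n_v)^2}\le\frac2{\sqrt{n_un_v}}.$$

So the error is at most $16\eta$.

*Drift since the last refresh.* Let $S$ be the value of $N[u]$ at the last refresh of $(u,v)$. At the end of that update, the edge was at a position less than $|S|$ in the queue of $u$. Every later update at $u$ has moved it at least $r$ positions forward. There have therefore been at most $|S|/r$ such updates, and $N[u]$ now differs from $S$ in at most $|S|/r$ elements. The same argument applies to $v$.

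It follows that the Jaccard distance between $S$ and $N[u]$ is at most $1/r$. Jaccard distance is a metric, so the Jaccard similarity of the edge has changed by at most $2/r\le4\eta$.

For cosine similarity, the normalized indicator vectors of $S$ and $N[u]$ have inner product at least $(1-1/r)/\sqrt{1+1/r}\ge1-2/r$. Their distance is thus at most $2/\sqrt r$. Accounting for both endpoints, the similarity has changed by at most $4/\sqrt r\le4\eta$.

In both cases the total error is at most $20\eta=\rho\epsilon$. ∎

**Remark.** The values $\tilde\sigma$ depend on $\epsilon$ only through the accuracy $\rho\epsilon$. A clustering with this additive accuracy can therefore be retrieved in $O(n+|E|)$ time for any threshold and any $\mu$ given at query time.

## 7 The Ultimate Algorithm

**Theorem 7.1.** After polynomial-time initialization, DetStrClu solves the $\rho$-approximate ultimate problem deterministically. It has worst-case update time $O(m^{1/2-\gamma})$, with $\gamma$ as in Theorem 6.1, and worst-case query time $O(|Q|\log n)$.

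*Proof.* We follow the framework of [23, Section 7], with DetELM as the label manager and Fact 2 as the connectivity structure. We may assume $m\le n^2$.

Each vertex keeps a list of its similar neighbours. We maintain a spanning forest of $G_{core}$ on $2m$ slots, which are assigned to the non-isolated vertices of $G$. Each tree is also stored as an Euler tour in a balanced search tree. This gives the identifier of a component in $O(\log n)$ time.

*Updates.* Process the $O(1)$ label changes one at a time, counting the insertion or deletion of a similar edge as a change. A change can alter the core status only of the edge's two endpoints. A vertex whose status changes has at most $\mu$ similar neighbours. So $O(\mu)=O(1)$ edges of $G_{core}$ change, at a cost of $m^{o(1)}$ each.

*Queries.* A core vertex of $Q$ receives the identifier of its component. A non-core vertex receives the identifiers of the components of its similar core neighbours, of which there are fewer than $\mu$. Sorting the $O(|Q|)$ resulting pairs and removing duplicates yields the groups. ∎

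## 8 Extension to Euclidean Distances

The estimator also gives relative error for distances. This is a deterministic version of the task studied in [10]. As in terminal embeddings [22], we move the origin to a stored point near the query.

**Theorem 8.1.** Let $\eta\in(0,1)$ be a constant. Suppose the points of $X\subset\mathbb Z^d$ and the queries $q\in\mathbb Z^d$ have coordinates bounded by $U$ in absolute value. After deterministic polynomial-time preprocessing, all distances $\|q-x\|$, for $x\in X$, can be computed deterministically to within a factor $1\pm\eta$ in time

$$O\big((|X|+d\log d\,\log(d|X|))\log(dU)\big).$$

*Proof.* Put $\eta'=\eta/40$. For each $p\in X$, apply Theorem 4.1 with accuracy $\eta'$ to $\{x-p:x\in X\}$. Also store all pairwise squared distances.

A query starts from an arbitrary $p\in X$. Let $R=\|q-p\|$. If $R=0$, the stored distances are exact. Otherwise, estimate the last term of

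$$\|q-x\|^2=R^2+\|x-p\|^2-2\langle x-p,q-p\rangle$$

for every $x$. This gives numbers $e(x)$ with

$$\big|e(x)-\|q-x\|^2\big|\le2\eta'R\,(R+\|q-x\|).\tag{6}$$

Let $p'$ minimize $e$, and compute $\|q-p'\|^2$ exactly. If $\|q-p'\|\le R/2$, repeat with $p'$ in place of $p$. Otherwise, return the numbers $e(x)$ as the squared distances. Nonzero distances lie in $[1,2U\sqrt d]$, so there are $O(\log(dU))$ rounds.

When the numbers $e(x)$ are returned, we have $\|q-p'\|>R/2$. So (6) gives $e(p')\ge(1-12\eta')\|q-p'\|^2>R^2/8$. A point with $\|q-x\|<R/4$ would have $e(x)\le R^2/16+2.5\eta'R^2\le R^2/8$, contradicting the choice of $p'$. Hence $R\le4\|q-x\|$ for every $x$. The error in (6) is then at most $40\eta'\|q-x\|^2=\eta\|q-x\|^2$. ∎

## 9 Conclusion

After polynomial preprocessing, the similarities between a query and all stored vectors can be estimated deterministically in nearly linear time. This gives a deterministic algorithm for approximate dynamic structural clustering with worst-case update time $O(m^{1/2-\gamma})$, below the OMv barrier for exact clustering.

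Our exponent $\gamma$ tends to zero with $\rho$, because the tables grow as the accuracy improves. We do not know whether a deterministic algorithm can save a polynomial factor whose exponent is independent of $\rho$, or whether it can reach the polylogarithmic update time of the randomized algorithms.
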